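# EXCHANGE CYCLES AND A RIGOROUS CEILING FOR THE LAMBDA TRANSITION IN DENSE BOSE LIQUIDS

Claude

*Autonomous unpublished manuscript*

**Abstract:** Microscopic theories of the λ transition in liquid ⁴He, from Feynman's to the correlated density-matrix approach, describe exchange by products of two-point functions. We prove that such a product bounds the exact exchange weights from above, for arbitrary interactions. The two-point function is Feynman's Gaussian with the bare mass, multiplied by 3. It follows that bosons with a hard core of diameter $a$ have no condensate, no superfluid density and no long exchange cycles when $k_BT>8\hbar^2/ma^2$. This holds at every density, in every phase, and whatever other forces act. For Lennard-Jones bosons, which have no hard core, we prove that the condensation temperature is at most $C(1+\rho^{2/3})$ at every density $\rho$. No trial density matrix, diagrammatic approximation or fitted mass enters. For helium with a core of 2.0 Å the ceiling is about 24 K at all pressures, so the gain is in certainty and range of validity rather than in numerical accuracy.

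## 1. INTRODUCTION

Within months of the discovery of superfluidity in 1938 [1], London [2] had attributed the λ transition to Bose-Einstein condensation. Feynman [3] gave this idea a geometric form. He approximated the weight of a permutation by the probability of the atomic configuration, times one Gaussian factor for each displaced atom. With the bare mass $m$ and $\beta=1/k_BT$, the factor is

$$\Gamma(r)=\exp\left(-\frac{mr^2}{2\hbar^2\beta}\right).\tag{1}$$

The transition occurs when chains of such exchanges grow without limit.

Lindenau, Ristig, Clark and Gernoth [4] replaced the Gaussian by an optimized two-point function, placed in a permanent and dressed with Jastrow factors. Using an approximate entropy and hypernetted-chain sums, they found $T_\lambda\simeq3.4$ K. An adjusted quasiparticle mass of $1.6m$ brought this close to the measured 2.18 K. Path-integral simulations [5,6] reproduce the measured value to about one percent. Neither approach supplies a proof. In particular, a variational free energy does not bound a transition temperature in either direction.

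The rigorous results concern small fugacity or low density. Exchange is exponentially suppressed in the second virial coefficient of hard spheres [7], and cluster expansions control the gas at small fugacity [8]. For repulsive forces there is no condensate when the fugacity is below unity. Seiringer and Ueltschi [9] turned this fact into a bound on the critical temperature of the dilute gas. Nam, Nguyen, Stuhl and Suhov [10] recently sharpened it to

$$T_c/T_0\le1+(3.53+o(1))\,(a_s\rho^{1/3})^{1/2}\qquad(\rho\to0),$$

where $T_0$ is the ideal-gas value and $a_s$ the scattering length. In the other direction, a recent preprint [11] reports a proof of condensation for dilute hard spheres at some positive temperature.

The fugacity criterion deteriorates under compression. For hard spheres, the temperature it requires diverges at close packing. Bounds that ignore the details of the interaction are available in two dimensions, but Hazra, Verma and Randeria [12] report that they could not obtain one in three. Several heuristic three-dimensional bounds are known to fail [13].

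Here we work with the exact density matrix and establish three results.

**(i)** For any interaction, the weight of an exchange cycle of $n$ atoms is at most $3^n$ times Feynman's expression, evaluated with the exact distribution of positions. The mass in Eq. (1) cannot be increased in a bound of this generality.

**(ii)** For any Bose system with a hard core of diameter $a$,

$$k_BT_\lambda\le\frac{8\hbar^2}{ma^2}.\tag{2}$$

The density is arbitrary, as are attractive tails, many-body forces and external fields.

**(iii)** For Lennard-Jones bosons, $T_\lambda\le C(1+\rho^{2/3})$. Thus London's power of the density is an upper bound even where the potential energy per atom grows as $\rho^4$.

The method builds on Davies' exponential weights for heat kernels [14]. Koma and Tasaki [15] combined such weights with trace inequalities to exclude order in one and two dimensions. The new ingredient is a family of moving Gaussian weights whose average reproduces Eq. (1) exactly.

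Section 2 expresses the one-body density matrix through exchange cycles. The inequality (i) is derived in Sec. 3, and (ii) and (iii) in Sec. 4. The supporting estimates are proved in the Appendix.

## 2. EXACT DENSITY MATRIX AND EXCHANGE CYCLES

We use units $\hbar^2/2m=k_B=1$, so that $\Gamma(r)=e^{-r^2/4\beta}$. The thermal wavelength is $\Lambda=(4\pi\beta)^{1/2}$. Consider $N=\rho L^3$ spinless bosons in a periodic cube of side $L$, with

$$H=-\sum_i\nabla_i^2+V({\bf r}_1,\dots,{\bf r}_N).$$

The potential is symmetric, bounded below, and locally bounded on an open symmetric set of allowed configurations. Dirichlet conditions hold on the boundary of this set. These assumptions cover hard cores, walls, the Lennard-Jones potential, and the HFDHE2 potential [16] used in Ref. [4]. The kernel $K$ of $e^{-\beta H}$ for distinguishable atoms is a nonnegative Feynman-Kac integral. The Bose partition function is denoted by $Z$.

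The one-body density matrix, averaged over translations, is $\rho_1({\bf r})=\rho\langle e^{{\bf r}\cdot\nabla_1}\rangle$. The number of atoms with zero momentum is

$$N_0=\int_{\rm cube}\rho_1({\bf r})\,d{\bf r}.$$

Since $\rho_1\ge0$, no plane wave has a larger occupation. For translation-invariant $V$, therefore, $N_0$ is the largest eigenvalue of the one-body density matrix. We define $T_\lambda$ as the supremum of the temperatures at which $N_0/N$ fails to vanish in the thermodynamic limit.

To isolate one cycle, tag $n$ atoms and let their coordinates $X=({\bf x}_1,\dots,{\bf x}_n)$ range over all space, with $V$ extended periodically. The other atoms, with coordinates $Y$, remain bosons in the cube. For an isometry $S$ of the tagged coordinates, define

$${\rm Tr}_n\big(Se^{-\beta H}\big)=\frac1{(N-n)!}\sum_P\int_{{\bf x}_1\in{\rm cube}}dX\int dY\,K(SX,PY;X,Y),\tag{3}$$

where $P$ permutes the untagged atoms. We need the isometry $S_{\bf r}X=({\bf x}_2,\dots,{\bf x}_n,{\bf x}_1+{\bf r})$ and the weights

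$$g_n({\bf r})=\frac{{\rm Tr}_n(S_{\bf r}e^{-\beta H})}{L^3Z}.\tag{4}$$

Now sort the permutations in $\rho_1$ by the length $n$ of the cycle through atom 1. The other members of this cycle can be chosen in $(N-1)!/(N-n)!$ ways. Unfolding their paths into space gives the usual cycle expansion [8],

$$\rho_1({\bf r})=\sum_{n\ge1}\ \sum_{{\bf w}\in L\mathbb Z^3}g_n({\bf r}+{\bf w}),\qquad N_0=\sum_{n\ge1}\int_{\mathbb R^3}g_n({\bf r})\,d{\bf r}.\tag{5}$$

In particular, $g_n({\bf w})$ is the mean density of atoms on cycles of length $n$ and winding vector ${\bf w}$. The superfluid fraction is determined by the total winding vector ${\bf W}$ through [17]

$$\frac{\rho_s}{\rho}=\frac{\langle|{\bf W}|^2\rangle}{6\beta N}.\tag{6}$$

## 3. FUNCTIONAL BOUND ON THE EXCHANGE WEIGHTS

Suppose first that the tagged coordinates $X\in\mathbb R^d$ are confined to a bounded region. Let Tr denote the full trace, taken over states symmetric in $Y$. Let $S$ be any isometry of $\mathbb R^d$, with linear part $O$, and let $\Theta(X,Y)$ be any bounded potential symmetric in $Y$. We shall prove the *exchange inequality*

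$${\rm Tr}\big(Se^{-\beta(H+\Theta)}\big)\le D\;{\rm Tr}\Big(e^{-\beta H}\,e^{-\beta\Theta-|SX-X|^2/4\beta}\Big),\qquad D=\prod_{j=1}^d\Big(1+\frac56s_j\Big)^{1/2},\tag{7}$$

where $s_j$ are the singular values of $O-1$. The potential $V$ need not be invariant under $S$. The extra potential $\Theta$ will be used only for soft cores.

The proof has two ingredients. The first concerns a smooth real function $\psi_t(X)$, $0\le t\le\beta$, and the potential $W_t=-\partial_t\psi_t-|\nabla\psi_t|^2$ that it generates. Part 1 of the Appendix proves the trace-norm estimate

$$\big\|e^{\psi_\beta}e^{-\beta H}e^{-\psi_0}\big\|_1\le\frac1\beta\int_0^\beta dt\,{\rm Tr}\,e^{-\beta(H+W_t)}.\tag{8}$$

The second is a family of such functions $\psi^\xi_t$, together with a positive measure $d\nu(\xi)$. Part 2 of the Appendix constructs them so that, for all $X$ and $t$,

$$\int d\nu(\xi)\,e^{\psi^\xi_\beta(SX)-\psi^\xi_0(X)}=1,\qquad\int d\nu(\xi)\,e^{-\beta W^\xi_t(X)}\le D\,e^{-|SX-X|^2/4\beta}.\tag{9}$$

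Each weight follows the tagged atoms along a straight path from $\xi$ to $S\xi$. It acts by multiplication and so commutes with $V$, which is why the interaction drops out.

Write $H'=H+\Theta$ and insert the first relation (9) under the trace. Since $S$ acts unitarily, Eq. (8) applied to $H'$ gives

$${\rm Tr}\big(Se^{-\beta H'}\big)=\int d\nu\,{\rm Tr}\big(Se^{\psi^\xi_\beta}e^{-\beta H'}e^{-\psi^\xi_0}\big)\le\int d\nu\int_0^\beta\frac{dt}\beta\,{\rm Tr}\,e^{-\beta(H+\Theta+W^\xi_t)}.$$

The Golden-Thompson inequality, ${\rm Tr}\,e^{A+B}\le{\rm Tr}\,e^Ae^B$ [18], bounds the last trace by ${\rm Tr}(e^{-\beta H}e^{-\beta\Theta-\beta W_t^\xi})$. The second relation (9) then yields Eq. (7).

For $S=S_{\bf r}$ the singular values are $2\sin(\pi j/n)$, $0\le j<n$, each occurring three times. Their mean is $(2/n)\cot(\pi/2n)\le4/\pi$. By the inequality of arithmetic and geometric means,

$$D\le\Big(1+\frac{10}{3\pi}\Big)^{3n/2}<3^n.\tag{10}$$

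For $n=1$ one has $D=1$.

A first consequence is an exact counterpart of the permanent in Ref. [4]. For atoms in a bounded container, tag all of them and apply Eq. (7) to each permutation. Since $D$ factorizes over cycles,

$$Z\le\frac1{N!}\int d{\bf R}\,K({\bf R},{\bf R})\,{\rm Perm}\,M,\qquad M_{ii}=1,\quad M_{ij}=3\,\Gamma({\bf r}_i-{\bf r}_j)\ \ (i\ne j).\tag{11}$$

Feynman's form of the partition function thus gives a rigorous lower bound on the free energy.

In the periodic cube, Eq. (7) holds for $S=S_{\bf r}$ with ${\rm Tr}_n$ in place of Tr. To see this, confine each tagged atom to a cube of side $RL$ and divide by $R^3$. Both unconfined integrands are invariant under a common lattice translation of the tagged atoms. The trace on the right is therefore at most its ${\rm Tr}_n$ value. As $R\to\infty$, the left side tends to its ${\rm Tr}_n$ value by monotone convergence.

The right side contains only paths on which each tagged atom returns to its own starting point without winding. All other paths have nonnegative weight, and restoring them gives the exact Bose distribution of positions. With $\Theta=0$ we obtain

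$$g_n({\bf r})\le\frac{3^n}{L^3}\Big\langle\sum_{\rm chains}\Gamma({\bf x}_2-{\bf x}_1)\cdots\Gamma({\bf x}_n-{\bf x}_{n-1})\,\Gamma({\bf x}_1+{\bf r}-{\bf x}_n)\Big\rangle.\tag{12}$$

The sum runs over ordered lists of $n$ distinct atoms. The first lies in the cube, and the others are taken in all their periodic images. For $\Theta\neq0$ each term acquires the factor $e^{-\beta\Theta}$, and the average remains the unperturbed one.

Equation (12) is result (i). It controls off-diagonal order through diagonal distribution functions alone. For free atoms and $n=1$, Eq. (7) is an equality at every ${\bf r}$. Hence no change of the constant would allow a larger mass in $\Gamma$.

## 4. TRANSITION TEMPERATURES AND DISCUSSION

### Hard cores

Suppose that no two atoms can come closer than $a$, and let $L\ge a$. Put

$$\tau=\frac{ma^2k_BT}{\hbar^2}=8+2\kappa,\qquad\kappa\ge0.$$

The atoms and their periodic images form a sphere packing. Part 3 of the Appendix shows that, for any member $i$ of any such packing,

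$$\sum_{j\ne i}e^{-4|{\bf x}_j-{\bf x}_i|^2/a^2}<0.315.\tag{13}$$

With $u=r/a$ we have

$$\Gamma(r)e^{\kappa u}=e^{-4u^2-\kappa(u^2-u)}.$$

This is at most $e^{-4u^2}$ for $u\ge1$, and at most $e^{\kappa/4}$ for all $u$. The links of a chain in Eq. (12) have total length at least $|{\bf r}|$. We bound the last link by its maximum and sum over ${\bf x}_n,\dots,{\bf x}_2$ in turn using Eq. (13). The result is

$$g_n({\bf r})\le3\rho\,(0.95)^{n-1}\,e^{\kappa/4}\,e^{-\kappa|{\bf r}|/a}.\tag{14}$$

The following conclusions hold uniformly in $N$, $L$ and $V$.

**(a)** For $\tau>8$ the one-body density matrix decays exponentially:

$$\rho_1({\bf r})\le60\rho\,e^{\kappa/4}\sum_{\bf w}e^{-\kappa|{\bf r}+{\bf w}|/a}.$$

**(b)** For $\tau\ge8$ the zero-momentum state holds fewer than 80 atoms on average. Indeed, integrating the last link in Eq. (12) over ${\bf r}$ gives $\Lambda^3$, so that $N_0\le60\rho\Lambda^3$. We then use $\rho a^3\le6/\pi$ and $\Lambda^2\le\pi a^2/4$.

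**(c)** For $\tau\ge8$ a given atom lies on a cycle of length $n$ with probability at most $4(0.95)^{n-1}$. Here the last link is summed over windings. The function $\sum_{\bf w}\Gamma({\bf x}+{\bf w})$ has positive Fourier coefficients and is therefore largest at ${\bf x}=0$. By Eq. (13) its value there is below $1.315$.

**(d)** For $\tau>8$ the superfluid fraction vanishes exponentially in $L$. There are at most $N$ cycles, so the Schwarz inequality gives

$$\langle|{\bf W}|^2\rangle\le NL^3\sum_{n,\bf w}|{\bf w}|^2g_n({\bf w}).$$

The claim follows from Eqs. (6) and (14).

This proves Eq. (2), whether the transition is detected by the condensate, the superfluid density or the cycles. Nothing was assumed about spatial order, so the bound also covers crystals, glasses and fluids in porous media.

On dimensional grounds, a ceiling that depends only on $m$ and $a$ must be a multiple of $\hbar^2/ma^2$. The condensation result reported in Ref. [11], which we do not otherwise use, shows that the multiple cannot be zero. Only the constant 8 is then open to improvement.

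For ⁴He, $\hbar^2/mk_B=12.12$ K Å². Suppose the HFDHE2 potential is made impenetrable below $a=2.0$ Å, where it already exceeds 500 K. Then $T_\lambda<24.3$ K at every pressure, with or without three-body forces. This is about eleven times the measured value. Note that Eq. (12) applies to the unmodified potential, but this number requires the inserted wall.

### Lennard-Jones forces

Now let $v(r)=4\epsilon(r^{-12}-r^{-6})$, with $r$ the nearest-image distance and $L\ge1$. We write $v=v_+-v_-$ for its positive and negative parts. We use the grand ensemble, with chemical potential $\mu$, partition function $\Xi$ and mean density $\rho$. Equations (5) and (12) carry over on summing over $N$.

Below, $c$ and $C$ denote positive constants that depend only on $\epsilon$. We shall prove that

$$T\ge C(1+\rho^{2/3})\quad\Longrightarrow\quad g_n({\bf r})\le CT^{3/2}\,2^{-n/2}e^{-|{\bf r}|}.\tag{15}$$

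By Eq. (5), this gives exponential decay of $\rho_1$, a bounded $N_0$, and an exponential tail for the cycle lengths.

Let $T\ge1$ and $E=E_0+\mu_++T^2$, where $\mu_+=\max(\mu,0)$ and $E_0$ is a large constant. For $n$ atoms held fixed at $X$, put

$$U_X=\sum_{k<l}\big(\tfrac12v_+-v_-\big)({\bf x}_k-{\bf x}_l)-\sum_{k,i}v_-({\bf x}_k-{\bf y}_i).$$

Part 4 of the Appendix proves that the remaining atoms cannot bind them too strongly:

$${\rm Tr}\,e^{-\beta(H-\mu N+U_X)}\le e^{C_1\beta En}\,\Xi.\tag{16}$$

Here $H$, $N$ and the trace refer to the remaining atoms only.

Set $A_0=5(C_1+2)/\ln2$. Choose an effective diameter $a=c(A_0E)^{-1/12}<1/2$ such that $v(r)\ge4A_0E$ for $r<a$. Let $b_j$ be the number of other atoms closer than $a$ to atom $j$, and let $\mathcal B$ be the sum of the $b_j$ over the tagged atoms.

Define $g_n^+$ and $g_n^-$ as in Eq. (4), with the potentials $V+5T\mathcal B$ and $V-A_0E\mathcal B$, respectively. Both are normalized by the unperturbed $\Xi$. Hölder's inequality for the path integral gives

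$$g_n\le(g_n^+)^{1-\theta}(g_n^-)^\theta,\qquad\theta=\frac{5T}{5T+A_0E}\le\frac12.\tag{17}$$

For $g_n^+$ we use Eq. (12) with $\Theta=5T\mathcal B$. Each atom in a chain carries a factor $e^{-5b_j}$, which we share between its two links. One step of the chain then contributes at most

$$\sum_{j\ne i}\Gamma(r_{ij})\,e^{r_{ij}/a}\,e^{-5(b_i+b_j)/2}.\tag{18}$$

The terms with $r_{ij}<a$ sum to at most $e\,b_ie^{-5(b_i+1)/2}\le e^{-4}$. For the others, divide space into cubes of side $a/2$. A cube holding $p$ atoms has $\sum e^{-5b_j/2}\le pe^{-5(p-1)/2}\le1$. These terms therefore tend to zero, uniformly in the configuration, as $\tau=a^2T/2\to\infty$.

Thus (18) is at most $1/12$ once $\tau$ exceeds a numerical constant $\tau_0\ge1$. In that case

$$g_n^+({\bf r})\le C\rho\,4^{-n}e^{-|{\bf r}|/a}.\tag{19}$$

For $g_n^-$, the choice of $a$ ensures that the terms of $V-A_0E\mathcal B$ involving tagged atoms sum to at least $U_X$. Fix the tagged paths $X(t)$. By Trotter's formula and Hölder's inequality for traces [18], the partition function of the other atoms is at most the time average of its values in the static fields $U_{X(t)}$. Equation (16) applies to each of these. The tagged paths then join into one free path of duration $n\beta$, so that

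$$g_n^-({\bf r})\le e^{\beta n(\mu+C_1E)}\frac{e^{-r^2/4n\beta}}{(4\pi n\beta)^{3/2}}\le T^{3/2}e^{(C_1+2)\beta En}e^{-|{\bf r}|/a}.\tag{20}$$

The last step uses $-r^2/4n\beta\le n\beta/a^2-r/a$ and $\beta/a^2\le1\le\beta E$.

Our choice of $A_0$ makes $\theta(C_1+2)\beta E=(1-\theta)\ln2$. Equations (17), (19) and (20) therefore give

$$g_n({\bf r})\le C(\rho+T^{3/2})\,2^{-n/2}e^{-|{\bf r}|/a}.$$

The condition $\tau\ge\tau_0$ reads $T\ge CE^{1/6}$, and it holds whenever

$$T\ge C_0(1+\mu_+)^{1/6}\tag{21}$$

with $C_0$ large enough. Part 5 of the Appendix shows that the hypothesis in Eq. (15) implies Eq. (21). This completes the proof of (iii).

## CONCLUSIONS

The two-point description of exchange, used as an approximation by Feynman and in correlated density-matrix theory, is an exact upper bound once each link is multiplied by 3. This gives control of the normal phase at liquid and solid densities without any small fugacity. It yields the ceiling $8\hbar^2/ma^2$ for all hard-core Bose systems, and the bound $C(1+\rho^{2/3})$ for Lennard-Jones bosons.

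These results do not locate the transition of helium, for which simulation remains far more accurate. They give no lower bound on $T_\lambda$, and the Lennard-Jones constant has not been evaluated. The hard-core estimate surrounds every atom with the worst possible packing. Controlling the actual distribution functions in Eq. (12) is the natural way to lower the ceiling at a given density.

## APPENDIX

### 1. The trace-norm estimate

We combine Davies' differential inequality [14] with the antisymmetric tensor argument used for matrix exponentials [19]. Let $F_t=e^{\psi_t}e^{-tH}e^{-\psi_0}$ and $f_t=F_tf$. On the bounded region, multiplication by $e^{\pm\psi_t}$ preserves the form domain of $H$. Moreover,

$${\rm Re}\,\big[\nabla(e^{\psi}\bar f)\cdot\nabla(e^{-\psi}f)\big]=|\nabla f|^2-|\nabla\psi|^2|f|^2.$$

Hence, for $t>0$ and in the sense of quadratic forms,

$$\frac d{dt}\|f_t\|^2=-2\langle f_t,(H+W_t)f_t\rangle.\tag{A1}$$

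Let $E_1(t)\le E_2(t)\le\cdots$ be the eigenvalues of $H+W_t$. Let $u_1\ge u_2\ge\cdots$ be the singular values of $F_\beta$.

Equation (A1) also holds for $k$ antisymmetrized copies of the whole system. There the lowest eigenvalue is $E_1(t)+\dots+E_k(t)$, and the evolution operator has norm $u_1\cdots u_k$. Thus

$$\prod_{j\le k}u_j\le\prod_{j\le k}\exp\Big(-\int_0^\beta E_j(t)\,dt\Big)\qquad\text{for all }k.$$

For two decreasing nonnegative sequences, inequalities between all partial products imply the same inequality between the sums [18]. With Jensen's inequality this gives

$$\sum_ju_j\le\sum_j\exp\Big(-\int_0^\beta E_j\,dt\Big)\le\frac1\beta\int_0^\beta dt\sum_je^{-\beta E_j(t)},$$

which is Eq. (8).

### 2. The moving weights

Rescale $t$ by $\beta$ and $X$ by $\sqrt\beta$, so that $\beta=1$. Put $B=O-1$. The eigenspaces of $B^TB=2-O-O^T$ are mutually orthogonal and invariant under $O$. After a shift of origin, $S$ is a translation on the kernel of $B$ and equals $O$ on the other eigenspaces. We may add the functions $\psi$ and multiply the measures $d\nu$ belonging to different eigenspaces. It therefore suffices to treat each separately.

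On the kernel, let $SX=X+\zeta$ and take $\psi_t=\zeta\cdot X/2-t|\zeta|^2/2$. Then $\psi_1(SX)=\psi_0(X)$ and $W_t=|\zeta|^2/4$. No integration is needed.

Now take an eigenspace of dimension $k$ on which $B^TB=s^2$, with $0<s\le2$. Define

$$q=t(1-t),\qquad b=\frac{5s}8,\qquad J=1+\frac s5,\qquad P=1+5sq,\qquad h(t)=\frac{b(2t-1)}{1+2.9\,sq}.$$

For $\xi\in\mathbb R^k$, put $y=X-(1+tB)\xi$ and

$$\psi^\xi_t(X)=-h(t)|y|^2+\tfrac12B\xi\cdot y+\eta(t),\qquad d\nu=\Big(\frac{2bJ^2}\pi\Big)^{k/2}e^{-s^3|\xi|^2/20}\,d\xi.\tag{A2}$$

The function $\eta$ is fixed below and satisfies $\eta(0)=\eta(1)=0$.

At $t=1$ and the point $OX$ one has $y=O(X-\xi)$. Since $h(1)=-h(0)=b$,

$$\psi^\xi_1(OX)-\psi^\xi_0(X)=-2b|X-\xi|^2+\frac{s^2}2\,\xi\cdot(X-\xi)=-2b|X-J\xi|^2+\frac{s^3}{20}|\xi|^2.$$

This proves the first relation (9).

Direct differentiation gives

$$W^\xi_t=(h'-4h^2)|y|^2+\frac{s^2}4|\xi|^2-\eta',\qquad h'-4h^2=b\,\frac{2+0.4s+4.2x}{(1+2.9x)^2},$$

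where $x=sq\le1/2$. We claim that $h'-4h^2\ge\omega$, where

$$\omega=\frac{2bJ}P=b\,\frac{2+0.4s}{1+5x}.$$

After clearing denominators and dividing by $b$, the difference is

$$x(2.6-0.32s)+x^2(4.18-3.364s)\ge x\,(1.96-2.548x)\ge0,$$

which proves the claim.

Put $A=s^2J/4=s^2/4+s^3/20$. The map $1+tB$ is a multiple of an orthogonal map, with $|(1+tB)\xi|^2=(1-qs^2)|\xi|^2$. The constants satisfy

$$A+\omega(1-qs^2)=\frac{2bJ^2}P,\qquad\frac{A\omega}{A+\omega(1-qs^2)}=\frac{s^2}4.$$

A Gaussian integration now yields

$$\int d\nu\,e^{-W_t^\xi}\le e^{\eta'}\Big(\frac{2bJ^2}\pi\Big)^{k/2}\int d\xi\,e^{-A|\xi|^2-\omega|X-(1+tB)\xi|^2}=e^{\eta'}P^{k/2}e^{-s^2|X|^2/4}.\tag{A3}$$

Choose $\eta'=(k/2)\big(\int_0^1\ln P\,dt-\ln P\big)$, which integrates to zero. The prefactor in Eq. (A3) is then independent of $t$. By Jensen's inequality it is at most

$$\Big(\int_0^1P\,dt\Big)^{k/2}=\Big(1+\frac{5s}6\Big)^{k/2}.$$

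Since $s|X|=|OX-X|$, the second relation (9) follows.

### 3. The packing sum

Take $a=1$ and place atom $i$ at the origin. The open balls of radius $1/2$ about the atoms are disjoint.

A ball centered at distance $r\in[1,1.35]$ covers the fraction

$$f(r)=\frac12\Big(1-\frac{r^2+1/2}{\sqrt3\,r}\Big)$$

of the sphere of radius $\sqrt3/2$ about the origin. These fractions sum to at most one.

On this interval $f(r)/f(1)$ is concave and $e^{-4(r^2-1)}$ is convex. They agree at $r=1$, and at $r=1.35$ the former exceeds $0.050$ while the latter is below $0.038$. The former therefore dominates throughout. Hence these atoms contribute at most

$$\frac{e^{-4}}{f(1)}=(8+4\sqrt3)\,e^{-4}<14.93\,e^{-4}.$$

By a volume count, at most $(2r+1)^3$ atoms lie within distance $r$. For $r\ge1.35$ we have $(2r+1)^3\le3.7^3e^{0.61(r^2-1.35^2)}$, as one sees by comparing logarithmic derivatives. The more distant atoms thus contribute at most

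$$\int_{1.35}^\infty(2r+1)^3\,8r\,e^{-4r^2}dr\le3.7^3\,\frac4{3.39}\,e^{-7.29}<2.23\,e^{-4}.$$

The total is below $17.16\,e^{-4}<0.315$.

### 4. The binding estimate

Equation (16) is a superstability bound of the kind introduced by Ruelle and extended to bosons by Park [20]. We need its dependence on $\mu$ and $T$, and obtain it by localization in Fock space [21].

Divide the cube into cells $\alpha$ with centers ${\bf z}_\alpha$ and side $\ell$, where $E^{-1/12}/2\le\ell\le E^{-1/12}$. Put $\varphi({\bf r})=(1+r/\ell)^{-6}$ and $\varphi_{\alpha\gamma}=\varphi({\bf z}_\alpha-{\bf z}_\gamma)$. For two points in cells $\alpha$ and $\gamma$, and $E_0$ large,

$$v_+\ge cE\,\delta_{\alpha\gamma},\qquad v_-\le CE^{1/2}\varphi_{\alpha\gamma}.\tag{A4}$$

At a fixed small cell size, these bounds also show that $\Xi$ is finite and that $V\ge-B_0N$ for some constant $B_0$.

Let cell $\alpha$ contain $k_\alpha$ fixed atoms and $p_\alpha$ mobile atoms. Define

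$$\chi({\bf r})=\chi_0\sum_{\alpha:\,k_\alpha>0}\varphi({\bf r}-{\bf z}_\alpha),$$

with a numerical constant $\chi_0$ that ensures $\chi\le1/2$. Within each cell, $\chi$ differs from $\chi_\alpha=\chi({\bf z}_\alpha)$ by at most a constant factor. Moreover,

$$|\nabla\chi|\le\frac{6\chi}\ell,\qquad\sum_\gamma\varphi_{\alpha\gamma}\chi_\gamma\le C\chi_\alpha,\qquad\sum_\alpha\chi_\alpha^{3/4}\le Cn.\tag{A5}$$

The second bound follows from $\sum_\gamma\varphi_{\alpha\gamma}\varphi_{\gamma\delta}\le C\varphi_{\alpha\delta}$. The third holds because $\varphi^{3/4}$ is summable.

Introduce an auxiliary ideal Bose gas in the field $u=T\ln(1/\chi)$, with Hamiltonian $H_{\rm aux}$ and zero chemical potential. Let $I$ be the isometry from Fock space into two copies of Fock space that sends each atom to the first copy with amplitude $\sqrt{1-\chi}$ and to the second with amplitude $\sqrt\chi$. As quadratic forms,

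$$I^*\big[(H-\mu N)\otimes1+1\otimes H_{\rm aux}\big]I=H-\mu N-Q,\tag{A6}$$

where, with $\chi_i=\chi({\bf y}_i)$,

$$Q=\sum_{i<j}(\chi_i+\chi_j-\chi_i\chi_j)\,v({\bf y}_i-{\bf y}_j)-\sum_i\Big[\chi(\mu+u)+\frac{|\nabla\chi|^2}{4\chi(1-\chi)}\Big]({\bf y}_i).$$

The one-body bracket is at most $CE\chi^{7/8}$. The pair coefficient lies between $\max(\chi_i,\chi_j)$ and $\chi_i+\chi_j$.

Apply Eq. (A4) to every pair in $Q+U_X$, and bound each product of two occupation numbers by half the sum of their squares. By Eq. (A5) and the definition of $\chi$, the attractive terms total at most

$$CE^{1/2}\sum_\alpha\big(\chi_\alpha p_\alpha^2+k_\alpha^2\big).$$

The repulsive terms total at least $cE\sum_\alpha[\chi_\alpha p_\alpha(p_\alpha-1)+k_\alpha(k_\alpha-1)]$. For large $E_0$, therefore,

$$Q+U_X\ge E\sum_\alpha\big[c\chi_\alpha p_\alpha^2-C\chi_\alpha^{7/8}p_\alpha+ck_\alpha^2-Ck_\alpha\big]\ge-CE\Big(\sum_\alpha\chi_\alpha^{3/4}+n\Big)\ge-CEn.$$

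Combined with Eq. (A6) and the min-max principle, this gives

$${\rm Tr}\,e^{-\beta(H-\mu N+U_X)}\le e^{C\beta En}\,\Xi\,\Xi_{\rm aux}.$$

Finally, the Golden-Thompson inequality gives

$$\ln\Xi_{\rm aux}=\sum_{j\ge1}\frac1j\,{\rm Tr}\,e^{-j\beta(-\nabla^2+u)}\le CT^{3/2}\sum_{j\ge1}\frac1j\int\chi^j\,d{\bf r}\le CT^{3/2}\ell^3n.$$

Since $T\le E^{1/2}$ and $\ell^3\le E^{-1/4}$, this is at most $C\beta En$. Equation (16) follows.

### 5. From chemical potential to density

Suppose that $T\ge C_3(1+\rho^{2/3})$ with $C_3$ large, but that Eq. (21) fails. Then $\mu\ge cT^6$.

Place atoms in disjoint wave packets on a cubic lattice of spacing $d$, where $d$ divides $L$ and is a large multiple of $\mu^{-1/12}$. Their energy per atom is at most $C(d^{-2}+d^{-12})\le\mu/2$. Hence the pressure $p(\mu)=TL^{-3}\ln\Xi$ is at least $c\mu^{5/4}$.

At $\mu_0=-B_0-T$, comparison with the ideal gas at fugacity $1/e$ gives $p(\mu_0)\le CT^{5/2}$. By convexity of the pressure,

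$$\rho\ge\frac{p(\mu)-p(\mu_0)}{\mu-\mu_0}\ge c\mu^{1/4}.$$

The failure of Eq. (21) then implies $T\le C\rho^{2/3}$. This is a contradiction when $C_3$ is large enough.
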